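# Lagrangian Intermittency in a Shell Model of Turbulence from the Equations of Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the temporal scaling exponents of the Lagrangian velocity in the Sabra shell model from its equations of motion and its equal-time scaling. The multifractal prediction is proved to be a lower bound at every positive order. For the standard parameters, and at every order with anomalous scaling, it is exact if and only if products of three consecutive shells scale like single shells. At second order this condition is not needed: energy flux and Eulerian intermittency force the linear law and the predicted slope of the exponents. The exponents do not depend on the weights used to reconstruct the velocity.

---

Particle tracking experiments have shown that the velocity $v(t)$ of a fluid particle in a turbulent flow is strongly intermittent [1,2]. Its structure functions $S_p(t)=\langle|v(t)-v(0)|^p\rangle\sim t^{\xi(p)}$ depart from the dimensional scaling $\xi(p)=p/2$. A basic question is whether $\xi(p)$ is determined by the exponents $\zeta(q)$ of the Eulerian structure functions.

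In the multifractal model [3] one writes $\zeta(q)=\min_h[qh+3-D(h)]$. Assuming that each eddy decorrelates in its own turnover time, Boffetta, De Lillo and Musacchio [4] obtained for $\xi(p)$ the value

$$\xi_M(p)=\min_h\frac{ph+3-D(h)}{1-h},\tag{1}$$

in agreement with an earlier argument of Borgas [5]. They verified it numerically in a shell model up to $p=6$. The inequality $s\le\xi_M(p)$ is equivalent to $s\le\zeta(p+s)$, so (1) can also be written as [6]

$$\xi_M(p)=\zeta(q),\qquad p=q-\zeta(q).\tag{2}$$

This prediction has since been extended to the dissipative range [7] and tested in large simulations [8,9]. Related temporal scaling laws have been obtained from cascade phenomenology and fusion rules [10], and from hidden scale invariance [11]. These arguments rest on hypotheses about the temporal or multiscale statistics. The rigorous results we know of, due to Isett [12] and Chang [13], bound the increments from above for Euler and Navier–Stokes flows with one uniform Hölder exponent. They do not describe intermittency (see the discussion in [14]), and they give no lower bound.

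In this work we determine exactly when (1) holds in the model of Ref. [4]. Nothing is assumed about correlation times. The mechanism is that a steady cascade can scale only with a few special exponents. A cascade with any other exponent must therefore change on the turnover time.

The model is the Sabra model [15], with $k_n=2^n$, $1\le n\le N$, and $u_n=0$ outside this range:

$$\dot u_n=B_n-\nu k_n^2u_n+f_n,\qquad 
B_n=ik_n\Big(u_{n+2}u_{n+1}^*-\frac\delta2u_{n+1}u_{n-1}^*+\frac{1-\delta}4u_{n-1}u_{n-2}\Big).\tag{3}$$

Only the first two shells are forced. The Lagrangian velocity is

$$v(t)=\sum_n{\rm Re}\,[w_nu_n(t)],\tag{4}$$

where the $|w_n|$ lie between two positive constants. Ref. [4] takes $w_n=1$ and conjectures that the exponents do not depend on the reconstruction.

We write $\Delta u_n=u_n(t)-u_n(0)$, always with $0<t\le1$, and $\|X\|_r=\langle|X|^r\rangle^{1/r}$. Sums are estimated by the subadditivity of $\|\cdot\|_r^{\min(1,r)}$. Positive constants $c,C$ do not depend on $n,t,N,\nu$, and $X\asymp Y$ means $cY\le X\le CY$.

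Consider a sequence of statistically stationary solutions with $N\to\infty$ and $\nu\to0$ ($\nu=0$ is allowed). We make three standing assumptions.

**(H1)** All moments of $f_1,f_2$ are bounded along the sequence. For each $q>0$ there is $\gamma>0$ such that $\langle|u_n|^q\rangle\le Ck_n^{-\gamma}$.

**(H2)** The statistics of the trajectories is invariant under $u_n\to e^{iF_n\theta}u_n$, where $F_1=1$, $F_2=2$ and $F_{n+1}=F_n+F_{n-1}$.

This rotation is a symmetry of the unforced equations [15]. When the forcing respects it, any stationary state satisfies (H2) after averaging over $\theta$. Some assumption on the phases is necessary, because an imaginary forcing preserves imaginary states, on which $\sum_n{\rm Re}\,u_n=0$.

By (H1) each $\dot u_n$ has bounded moments. Hence the trajectories converge in law along a subsequence, locally uniformly in time for each shell. The limit is stationary and obeys $\dot u_n=B_n$ for $n\ge3$. By (H1) its structure functions are the limits of those at finite $\nu$. It describes the inertial range, and averages refer to it unless otherwise stated.

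**(H3)** For every $q>0$, $\langle|u_n|^q\rangle=k_n^{-\zeta(q)+o(1)}$ as $n\to\infty$, with $\zeta(q)<q/2$.

The last inequality says that (2) is rougher than the ballistic law $t^p$. The function $\zeta$ is positive and concave, and $\zeta(q)/q$ does not increase. Thus $q\mapsto q-\zeta(q)$ is an increasing bijection of $(0,\infty)$, and (2) defines $\xi_M(p)$ for all $p>0$. We set

$$\xi(p)=\liminf_{t\to0}\frac{\ln S_p(t)}{\ln t},\qquad
\zeta_T(q)=\liminf_{n\to\infty}\frac{\ln\langle|u_nu_{n+1}u_{n+2}|^{q/3}\rangle}{-\ln k_n}.\tag{5}$$

Hölder's inequality gives $\zeta_T\ge\zeta$. Finally, we call a number $\sigma$ *resonant* if $2^{1-3\sigma}$ is the modulus of a root of one of the polynomials $z^2-\delta z\pm(1-\delta)$. For the standard value $\delta=1/2$ the resonant numbers are $1/3$, $1/2$ and $2/3$. In that case $\zeta(q)/q$ is resonant only when it takes the Kolmogorov value $1/3$.

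**Theorem 1.** *Let $q>0$ and $p=q-\zeta(q)$.*

*(a) One has $\xi(p)\ge\xi_M(p)$, with strict inequality if $\zeta_T(q)>\zeta(q)$.*

*(b) If $\zeta_T(q)/q$ is not resonant, then $\min\{\xi(p),p\}\le\xi_M(p)+12[\zeta_T(q)-\zeta(q)]$. Hence, whenever $\zeta(q)/q$ is not resonant,*

$$\xi(p)=\xi_M(p)\quad\Longleftrightarrow\quad\zeta_T(q)=\zeta(q).\tag{6}$$

*Suppose further that $\zeta(q)/q$ is not resonant and that $\zeta_T(q)=\zeta(q)$.*

*(c) If $\zeta_T(q)$ is a true limit and $\zeta'(q)$ exists, then $S_p(t)=t^{\xi_M(p)+o(1)}$.*

*(d) If both equal-time moments are $\asymp k_n^{-\zeta(q)}$, then for small $t$*

$$\int_t^1\frac{S_p(\tau)}{\tau^{\xi_M(p)}}\frac{d\tau}{\tau}\asymp\ln\frac1t .\tag{7}$$

Equation (7) excludes a correction to the power law by any power of $\ln(1/t)$. The next result makes no assumption on $\zeta_T$. We denote by $\varepsilon$ the mean energy flux in the inertial range.

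**Theorem 2.** *Suppose that $\varepsilon\ne0$, that $\zeta(3)=1$, and that $h=\zeta'(3)$ exists and is smaller than $1/3$. Then $S_2(t)=t^{1+o(1)}$, and for all $p>0$*

$$\xi_M(p)\le\xi(p)\le1+\frac h{1-h}(p-2).\tag{8}$$

*In particular $\xi'(2)=\xi_M'(2)=h/(1-h)$, and $\xi(p)<p/2$ for every $p>2$.*

We begin by showing that different shells cannot cancel in (4). The integers $F_n$ satisfy $F_{n+1}/F_n\ge3/2$. The classical theorem on lacunary series ([16], Ch. V, Theorem 8.20) then gives, for every $p>0$ and all square-summable complex coefficients $z_n$,

$$\int_0^{2\pi}\Big|{\rm Re}\sum_nz_ne^{iF_n\theta}\Big|^pd\theta\asymp\Big(\sum_n|z_n|^2\Big)^{p/2}.$$

Taking $z_n=w_n\Delta u_n$ and using (H2), we obtain

$$S_p(t)\asymp\Big\langle\Big(\sum_n|\Delta u_n|^2\Big)^{p/2}\Big\rangle .\tag{9}$$

This holds also at finite $N$ and $\nu$. It proves that the exponents are independent of the weights.

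The dynamics enters through the triple products $T_n=k_nu_n^*u_{n+1}^*u_{n+2}=R_n+iJ_n$. From (3),

$$y_n\equiv u_n^*B_n=i\,[\,T_n-\delta T_{n-1}+(1-\delta)T_{n-2}^*\,].\tag{10}$$

In particular ${\rm Re}\,y_n=\Pi_{n-1}-\Pi_n$, where $\Pi_n=J_n+(1-\delta)J_{n-1}$ is the energy flux. Stationarity gives $\langle\Pi_n\rangle=\varepsilon$ for all $n\ge2$.

We also need a local turnover frequency. Our definition is modelled on the local time scales of [11] and on the frequency envelopes of [17]. Fix $q$, and write $\zeta=\zeta(q)$. Choose $0<a<b<1/2$ such that $a<\zeta(r)/r<b$ for $q/2\le r\le2q$. Let

$$U(t)=1+\sup_{t\le s\le t+1}\big(|u_1(s)|+|u_2(s)|\big),$$

which has finite moments by (H1). Define

$$A_n=k_n^{-b}U+\sum_m\min\Big\{\Big(\frac{k_m}{k_n}\Big)^a,\Big(\frac{k_m}{k_n}\Big)^b\Big\}|u_m|,\qquad
\omega_n=k_nA_n,\qquad \alpha_n=\frac{|B_n|}{\omega_nA_n}.$$

The number $\alpha_n$ is bounded by a constant. It measures how fast the shell changes in units of the turnover frequency $\omega_n$. From the definitions,

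$$2^{-b}\le\frac{A_{n+1}}{A_n}\le2^{-a},\qquad\omega_n\ge k_n^{1/2},\qquad|y_n|\le k_n\alpha_nA_n^3.\tag{11}$$

Since $A_n\ge|u_n|$, summing two geometric series gives

$$\langle A_n^r\rangle=k_n^{-\zeta(r)+o(1)},\qquad q/2\le r\le2q.\tag{12}$$

Under the hypothesis of (d) the same sums give $\langle A_n^q\rangle\le Ck_n^{-\zeta}$.

The following lemma takes the place of the decorrelation hypothesis. It holds for almost every trajectory. Quantities without a time argument are taken at time $0$.

**Lemma 1.** *Let $n\ge5$ and $\bar A_n=\max\{A_n(0),A_n(t)\}$. Then*

$$|\Delta u_n|\le C\bar A_n\min(1,tk_n\bar A_n),\tag{13}$$

*and, for a sufficiently small constant $c_1$,*

$$|\Delta u_n|\ge\tfrac12t|B_n|\qquad\text{for }t\le t_n\equiv c_1\alpha_n/\omega_n .\tag{14}$$

*Proof.* Put $g_m=\min(1,k_m/k_n)^2$ and

$$M(t)^2=k_n^{-2}U(0)^2+\sum_{m\ge3}g_m|u_m(t)|^2,\qquad Y_n(t)=\sum_{m\le n}g_m|T_m(t)|.$$

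At finite $N$ the viscous term can only decrease $M$. Summation by parts gives

$$\frac12\frac{dM^2}{dt}\le g_3\Pi_2+\sum_{m=3}^{n-1}(g_{m+1}-g_m)\Pi_m\le CY_n .$$

For $t\le1$ and $m\le n$ we have $k_m|u_m|\le Ck_nM$. Since $g_m$ does not decrease, we also have $\sum_mg_m|u_{m+1}u_{m+2}|\le CM^2$. Therefore

$$M(t)^2\le W(t)\equiv M(0)^2+C_1\int_0^tY_n\,ds,\qquad Y_n(t)\le C_2k_nM(t)^3.\tag{15}$$

These inequalities pass to the limit. Indeed $Y_n$ involves finitely many shells, $M(0)$ converges by (H1), and Fatou's lemma applies to $M(t)$.

Thus $\dot W\le Ck_nW^{3/2}$, with $W(0)\le A_n^2$. It follows that $M(t)\le2A_n$ for $t\le c_0/\omega_n$, where $c_0\le1$ is a constant. On this interval $|u_m|\le CA_n$ for $|m-n|\le4$. The equation of motion and its time derivative then give

$$|\dot u_n|\le C\omega_nA_n,\qquad|\ddot u_n|\le C\omega_n^2A_n .$$

The second bound gives $|\Delta u_n-tB_n|\le Ct^2\omega_n^2A_n$, which proves (14). The first proves (13) for $t\le c_0/\omega_n$. For larger $t$ we have $tk_n\bar A_n>c_0$, and (13) follows from $|\Delta u_n|\le2\bar A_n$. ∎

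*Proof of Theorem 1(a).* By (11), $A_n$ decreases geometrically in $n$, while $k_nA_n^2$ increases geometrically. Hence $\sum_n\min(A_n,tk_nA_n^2)$ is at most a constant times its largest term. The first four shells satisfy $\|\Delta u_n\|_p\le Ct$ by (H1). From (13) and stationarity,

$$S_p(t)\le Ct^p+C\sum_n\big\langle A_n^p\min(1,t\omega_n)^p\big\rangle .\tag{16}$$

For $0<s<\xi_M(p)$ we use $\min(1,x)^p\le x^s$. The sum is then at most $t^s\sum_nk_n^s\langle A_n^{p+s}\rangle$. This converges by (12), because $s<\zeta(p+s)$. Thus $\xi(p)\ge\xi_M(p)$.

Now suppose $\zeta_T(q)>\zeta$. Summing over $m$ in the definition of $Y_n$, we find $\eta>0$ such that

$$\langle Y_n^{q/3}\rangle\le Ck_n^{q/3-\zeta-\eta}.\tag{17}$$

For complex numbers, $|z-z'|^2\le2\big||z|z-|z'|z'\big|$. Together with (10) this gives

$$|\Delta u_n|^2\le4\int_0^t|y_n|\,ds\le C\int_0^tY_n\,ds .\tag{18}$$

Put $\Lambda=1/(k_nt)$ and $K=k_n^\kappa$, with $\kappa>0$ to be chosen. Let $E$ be the event $\Lambda/K\le\bar A_n\le K\Lambda$. Outside $E$, (12) and (13) give

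$$\langle|\Delta u_n|^p1_{E^c}\rangle\le t^\zeta k_n^{o(1)}K^{-\min(\zeta,\,p-\zeta)}.\tag{19}$$

On $E$ we have $|\Delta u_n|^2\le CZ$, where

$$Z=\int_0^t\min\{Y_n,\,8C_2k_n(K\Lambda)^3\}\,ds .$$

To see this, note from (15) that the minimum equals $Y_n$ as long as $W\le4(K\Lambda)^2$. If this remains true up to time $t$, the claim is (18). Otherwise $C_1Z\ge3(K\Lambda)^2$, while $|\Delta u_n|\le2K\Lambda$.

Let $r=\max(1,q)$. Jensen's inequality with (17), and Chebyshev's inequality with (12), give

$$\langle Z^r\rangle\le CK^{3r}\Lambda^{2r-q}k_n^{-\zeta-\eta},\qquad P(E)\le K^q\Lambda^{-q}k_n^{-\zeta+o(1)}.$$

By Hölder's inequality,

$$\langle|\Delta u_n|^p1_E\rangle\le C\langle Z^r\rangle^{p/(2r)}P(E)^{1-p/(2r)}\le t^\zeta K^{3r}k_n^{-\eta p/(2r)+o(1)} .\tag{20}$$

For small $\kappa$, (19) and (20) give $\langle|\Delta u_n|^p\rangle\le Ct^\zeta k_n^{-\eta'}$ with $\eta'>0$. The equation of motion also gives $\langle|\Delta u_n|^p\rangle\le C(tk_n)^p$. A geometric mean of these bounds, with a small weight on the second, is at most $Ct^{\zeta+\eta''}k_n^{-\eta''}$ with $\eta''>0$. Summing over shells gives $\xi(p)>\zeta$. ∎

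For the opposite inequality we must show that large triple products force a large $B_n$. This is not true at each instant, since the three terms in (10) may cancel. However, a cancellation that persists over many shells fixes the scaling of $T_n$. The averaged real part of (10) is the usual route to the four-fifths law of shell models [15,18]. Here we invert (10) before averaging.

**Lemma 2.** *Let $\zeta_T(q)/q$ be finite and not resonant, and put $\rho=2^{1-3\zeta_T(q)/q}$. There is $0<\vartheta<1$ such that, almost surely,*

$$\rho^{-n}|T_n|\le C\vartheta^n(|T_1|+|T_2|)+C\sum_{m\ge3}\vartheta^{|n-m|}\rho^{-m}|y_m|.\tag{21}$$

*Proof.* By (5), $\rho=\limsup_n\|T_n\|_{q/3}^{1/n}$. Equation (10) reads

$$J_n-\delta J_{n-1}-(1-\delta)J_{n-2}=-{\rm Re}\,y_n,\qquad
R_n-\delta R_{n-1}+(1-\delta)R_{n-2}={\rm Im}\,y_n .$$

Each recurrence factors into two of the form $x_n-zx_{n-1}=e_n$, where $|z|\ne\rho$ and $\limsup\|x_n\|_{q/3}^{1/n}\le\rho$. If $|z|<\rho$, we solve forward from the first shells. If $|z|>\rho$, we solve backward: $x_n=-\sum_{m>n}z^{n-m}e_m$, because the remainder $z^{-j}x_{n+j}$ tends to zero in $L^{q/3}$. After division by $\rho^n$, both kernels decay exponentially in $|n-m|$. So does the composition of two such kernels. ∎

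*Proof of Theorem 1(b).* We may assume that $\zeta_T(q)$ is finite. Take any $s$ with $\zeta<s<\min\{\xi(p),p\}$. By (9) and (14), for every $n\ge5$,

$$\infty>\int_0^1\frac{S_p(t)}{t^{1+s}}dt\ge c\langle|B_n|^pt_n^{p-s}\rangle\ge c\langle\alpha_n^{2p}A_n^p\omega_n^s\rangle .$$

Since $\omega_n\ge k_n^{1/2}$, this implies $\langle\alpha_n^{2p}A_n^q\rangle\le Ck_n^{-\zeta-(s-\zeta)/2}$. We have $1/6<q/(6p)<1/3$, so (11), (12) and Hölder's inequality give

$$\langle|y_n/k_n|^{q/3}\rangle\le\langle\alpha_n^{2p}A_n^q\rangle^{q/(6p)}\langle A_n^q\rangle^{1-q/(6p)}\le Ck_n^{-\zeta-(s-\zeta)/12}.$$

If $\zeta+(s-\zeta)/12>\zeta_T(q)$, then $\rho^{-n}\|y_n\|_{q/3}$ decays exponentially in $n$. By (21) so does $\rho^{-n}\|T_n\|_{q/3}$, which contradicts the definition of $\rho$. Hence $s\le\zeta+12[\zeta_T(q)-\zeta]$. Since $\zeta<p$, this bound and part (a) give (6). ∎

To obtain a lower bound at every small time lag, we locate the events that dominate the moment of order $q$.

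**Lemma 3.** *Suppose that $h=\zeta'(q)$ exists, and that there are shells $m=m(n)=n+o(n)$ with*

$$\langle|y_m/k_m|^{q/3}\rangle\ge k_m^{-\zeta+o(1)}.\tag{22}$$

*Then for every $p'>0$*

$$\limsup_{t\to0}\frac{\ln S_{p'}(t)}{\ln t}\le\frac{p'h+\zeta-qh}{1-h}.\tag{23}$$

*Proof.* Write $k=k_m$ and fix $\eta>0$. By (11) and (22), $\langle\alpha_m^{q/3}A_m^q\rangle\ge k^{-\zeta+o(1)}$. The event $\alpha_m<k^{-\eta}$ contributes less than this by a power of $k$. The events $A_m>k^{-h+\eta}$ and $A_m<k^{-h-\eta}$ contribute at most $Ck^{(\pm h-\eta)r}\langle A_m^{q\pm r}\rangle$. For a small fixed $r>0$ these terms are also smaller by a power, by (12) and the definition of $h$.

The remaining event therefore has probability at least $k^{-\zeta+qh-q\eta+o(1)}$. On it,

$$t_m\ge c_1k^{-(1-h+2\eta)},\qquad|B_m|\ge k^{1-2h-3\eta}.$$

Given a small $t$, choose $n$ with $t\asymp k_n^{-(1-h+3\eta)}$. Then (14) applies on this event, and gives $|\Delta u_m|\ge k^{-h-6\eta+o(1)}$. By (9),

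$$S_{p'}(t)\ge k^{-p'h-\zeta+qh-(6p'+q)\eta+o(1)}.$$

Letting $\eta\to0$ proves (23). ∎

*Proof of Theorem 1(c).* Here $\rho^{-n}\|T_n\|_{q/3}=k_n^{o(1)}$, and $\rho^{-m}\|y_m\|_{q/3}\le k_m^{o(1)}$ by (10). For any fixed $\eta>0$, the boundary term and the terms with $|m-n|>\eta n$ in (21) are exponentially small in $n$. Hence some $m$ with $|m-n|\le\eta n$ satisfies (22). Letting $\eta$ tend to zero slowly with $n$, we can apply Lemma 3. At $p'=p$ the right side of (23) equals $\zeta$, and part (a) gives the opposite bound. ∎

*Proof of Theorem 1(d).* Insert (16) in the integral (7). The $n$th term is at most $Ck_n^\zeta\langle A_n^q\rangle\le C$. It is also at most $Ct^{-\zeta}\langle A_n^p\rangle\le Ct^{-\zeta}k_n^{-p\zeta/q}$. The sum is therefore at most $C\ln(1/t)$.

For the lower bound, we now have $\rho^{-n}\|T_n\|_{q/3}\ge c$ and $\rho^{-m}\|y_m\|_{q/3}\le C$. By (21), the inequality $\rho^{-m}\|y_m\|_{q/3}\ge c'$ holds on a set of shells with bounded gaps. For large $m$ in this set, and a small constant $\alpha_0$, it follows from (11) that

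$$\langle A_m^q1_{E_m}\rangle\ge ck_m^{-\zeta},\qquad E_m=\{\alpha_m\ge\alpha_0,\ A_m\le k_m\}.$$

Here we used $\langle A_m^q\rangle\le Ck_m^{-\zeta}$, and the fact that $A_m>k_m$ contributes at most $k_m^{-q}\langle A_m^{2q}\rangle\le Ck_m^{-q}$.

Let $\tau_m=c_1\alpha_0/\omega_m$. By (11) the random intervals $I_m=(\tau_m/\sqrt2,\tau_m]$ are disjoint. On $E_m$, (14) gives $|\Delta u_m|\ge cA_m$ for all lags in $I_m$. By (9),

$$S_p(\tau)\ge c\sum_m\langle A_m^p1_{E_m}1_{\{\tau\in I_m\}}\rangle .$$

If $k_m^2\le c/t$, then $I_m\subset[t,1]$ on $E_m$. Each such shell of our set contributes at least $ck_m^\zeta\langle A_m^q1_{E_m}\rangle\ge c$ to the integral, and there are at least $c\ln(1/t)$ of them. ∎

The order $q=3$ is resonant when $\zeta(3)=1$, so Lemma 2 does not apply to it. In an intermittent cascade, however, the mean flux is carried by larger and larger fluctuations as $n$ grows. The flux then cannot be the same in distant shells at the same instant.

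*Proof of Theorem 2.* Let $\beta=1-3h>0$ and fix $0<\eta<1/2$. Put $n'=\lfloor(1-2\eta)n\rfloor$, $H=k_n^{\beta(1-\eta)}$, and $\psi(x)={\rm sgn}(x)\max(|x|-H,0)$. For $0<r<1$,

$$|\psi(x)|\le H^{-r}|x|^{1+r},\qquad|x-\psi(x)|\le H^r|x|^{1-r}.$$

By Hölder's inequality and (H3),

$$\langle|\Pi_n|^{1\pm r}\rangle\le k_n^{1\pm r-\zeta(3\pm3r)+o(1)},$$

and $1\pm r-\zeta(3\pm3r)=\pm\beta r+o(r)$ as $r\to0$. For a small fixed $r$, both $\langle|\psi(\Pi_{n'})|\rangle$ and $\langle|\Pi_n-\psi(\Pi_n)|\rangle$ are therefore $O(k_n^{-\beta\eta r/2})$. Since $\psi$ has Lipschitz constant one,

$$\sum_{n'<m\le n}\langle|y_m|\rangle\ge\langle|\Pi_n-\Pi_{n'}|\rangle\ge\big|\langle\psi(\Pi_n)\rangle-\langle\psi(\Pi_{n'})\rangle\big|\longrightarrow|\varepsilon| .$$

For large $n$, some $m$ in this range has $\langle|y_m|\rangle\ge|\varepsilon|/(2n)$. Letting $\eta$ tend to zero slowly gives (22) with $q=3$. Lemma 3 then gives the upper bound in (8), even for the upper limit of $\ln S_p/\ln t$. The lower bound is Theorem 1(a). By (2), the two bounds have the same value and the same derivative at $p=2$. ∎

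The Gaussian model used for comparison in [4] can be treated with no hypothesis at all. Take $\nu=f_n=0$, $\delta=1+2^{-2/3}$ and $N\ge3$. The flow preserves phase-space volume and $\sum_nk_n^{2/3}|u_n|^2$. Independent circular Gaussian shells of variance $k_n^{-2/3}$ therefore form a stationary state [19]. With $\tau_N=k_N^{-2/3}$, we claim that

$$S_p(t)\asymp\Big(\frac{t^2}{t+\tau_N}\Big)^{p/2}\qquad\text{for all }p>0\text{ and }0<t\le c,\tag{24}$$

uniformly in $N$. Thus all orders cross over from ballistic to dimensional scaling at one time scale.

Indeed, $\|\Delta u_n\|_r\le C\min(k_n^{-1/3},tk_n^{1/3})$ for every $r\ge1$, and summing over $n\le N$ gives the upper bound. The monomials in $B_n$ are orthogonal, so $\|\dot u_n\|_2\ge ck_n^{1/3}$, while $\|\ddot u_n\|_2\le Ck_n$. Hence $\|\Delta u_n\|_2\ge ctk_n^{1/3}$ when $tk_n^{2/3}$ is below a small constant. Taking the largest such $n\le N$ in (9) gives the lower bound for $p=2$, and so for $p\ge2$. For $p<2$ it follows from Hölder's inequality between the orders $p$, $2$ and $4$.

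The same model shows that both alternatives in (6) occur. Since energy is also conserved, Gaussian shells of variance $k_j^{-2h}/[1+(k_n/k_j)^{2/3}]$ are stationary for each $j\ge1$. Take $0<h<1/3$ and $d>0$, and draw $j$ with probability proportional to $k_j^{-d}$. Summing over $j$ gives $\zeta_T(q)=\zeta(q)=\min(q/3,qh+d)$. Formula (1) therefore holds on the anomalous branch, where only finitely many orders are resonant and these follow from the continuity of the concave function $\xi$. Now set to zero all shells outside one residue class modulo three, chosen uniformly at random. The exponents $\zeta(q)$ do not change, but every $B_n$ vanishes and $S_p\equiv0$. Hence (1) cannot follow from $\zeta(q)$ alone.

The resonance at $1/3$ is also a real obstruction. On the infinite chain, the Kolmogorov solution $u_n=-ik_n^{-1/3}e^{iF_n\theta}$ has $B_n=0$ for $n\ge3$. It has flux $1-\delta/2$ and $\zeta_T=\zeta=q/3$, yet its Lagrangian velocity is constant. In the shell model a constant flux is thus not enough to produce the linear law. By Theorem 2, a constant flux with intermittency is enough.

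These results can be compared with published data for $\delta=1/2$. L'vov et al. ([15], Table I) found that $\langle|u_n|^q\rangle$ and $\langle|\Pi_n/k_n|^{q/3}\rangle$ have the same exponents, within errors, for $q=1,\dots,7$. Since $\zeta_T$ lies between these two exponents, their equality implies the condition in (6). The agreement with (1) observed in [4] is then a consequence of equal-time statistics. Without this information, the value $\zeta(2)\simeq0.72$ and concavity give $\zeta'(3)\lesssim0.28$. Equation (8) then places $\xi(3)$ between the multifractal value $1.31$ and $1.39$, well below $3/2$.

In summary, we have proved that the multifractal formula bounds the Lagrangian exponents of the Sabra model at all positive orders, and we have found the necessary and sufficient condition for equality away from resonance. The Eulerian scaling is an input: we do not prove its existence, and the equality $\zeta_T=\zeta$ on the chaotic attractor is known only numerically. Under the hypotheses of Theorem 2, Lagrangian intermittency follows without that equality. This excludes any Langevin description of the velocity for which $S_p(t)=O(t^{p/2})$ at some order $p>2$.

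---

[1] A. La Porta, G. A. Voth, A. M. Crawford, J. Alexander and E. Bodenschatz, Nature **409**, 1017 (2001).

[2] N. Mordant, P. Metz, O. Michel and J.-F. Pinton, Phys. Rev. Lett. **87**, 214501 (2001).

[3] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[4] G. Boffetta, F. De Lillo and S. Musacchio, Phys. Rev. E **66**, 066307 (2002); arXiv:nlin/0207029.

[5] M. S. Borgas, Philos. Trans. R. Soc. London A **342**, 379 (1993).

[6] O. Kamps, R. Friedrich and R. Grauer, Phys. Rev. E **79**, 066301 (2009); arXiv:0809.4339.

[7] L. Chevillard et al., Phys. Rev. Lett. **91**, 214502 (2003); L. Biferale et al., Phys. Rev. Lett. **93**, 064502 (2004).

[8] R. Benzi et al., arXiv:0905.0082; D. Buaria and K. R. Sreenivasan, arXiv:2307.04846.

[9] L. Piro, M. Cencini and R. Benzi, arXiv:2506.09633.

[10] L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Phys. Fluids **7**, 617 (1995); V. S. L'vov, E. Podivilov and I. Procaccia, Phys. Rev. E **55**, 7030 (1997); L. Biferale, G. Boffetta, A. Celani and F. Toschi, Physica D **127**, 187 (1999).

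[11] A. A. Mailybaev, arXiv:2005.00156 and arXiv:2501.06321.

[12] P. Isett, *Regularity in time along the coarse scale flow for the incompressible Euler equations*, Trans. Amer. Math. Soc. **376** (2023).

[13] M.-Y. Chang, arXiv:2605.22006.

[14] T. D. Drivas, arXiv:2601.09619.

[15] V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and D. Vandembroucq, Phys. Rev. E **58**, 1811 (1998); arXiv:chao-dyn/9803025.

[16] A. Zygmund, *Trigonometric Series*, 2nd ed., Vol. I (Cambridge University Press, 1959).

[17] T. Tao, Commun. Math. Phys. **224**, 443 (2001).

[18] D. Pisarenko, L. Biferale, D. Courvoisier, U. Frisch and M. Vergassola, Phys. Fluids A **5**, 2533 (1993).

[19] E. Aurell, G. Boffetta, A. Crisanti, P. Frick, G. Paladin and A. Vulpiani, Phys. Rev. E **50**, 4705 (1994).
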